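# Sharp Limits on Entropy Generation in Damped Mechanical Systems: A Study Based on the Gouy-Stodola Theorem

Claude

*Autonomous unpublished manuscript*

It has been argued from the Gouy-Stodola theorem that a damped pendulum generates entropy faster when the damping is stronger. We show that entropy generation is subject to limits that no constant viscous damping can overcome. Consider a system with any number of degrees of freedom, a nonlinear potential of characteristic frequency $\omega$, and an arbitrary damping matrix, released from rest with energy $E_0$ at temperature $T$. We prove that $T\dot S_{gen}\le c_*\omega E_0$ at all times, and we determine the best constant, $c_*\approx0.598$. We also prove that the smallest fraction of $E_0$ that can remain at time $t$ is $\exp[-\frac14(3\omega t)^{4/3}(1+o(1))]$ for large $t$. For the simple pendulum, at any amplitude, the corresponding law is $e^{-2\omega t}$.

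## I. INTRODUCTION

The Second Law of Thermodynamics fixes the direction of a process but not its speed. For a mechanical system in contact with a reservoir, the theorem of Gouy [1] and Stodola [2] makes the speed a mechanical question, since it identifies the entropy generated with the lost work divided by the temperature.

Longaresi and Campos [3] applied this theorem to the small oscillations of a pendulum. They concluded that the dissipated energy and the rate of entropy generation both increase with the damping. This cannot continue indefinitely, because very strong damping freezes the motion. How fast, then, can a mechanical system generate entropy when its damping is chosen in the best possible way?

The closest answers we know concern linear systems. Lelas, Poljak and Jukić [4] found the damping that brings a harmonic oscillator soonest to a given energy threshold. For coupled oscillators, Freitas and Lancaster [5] optimized the spectral abscissa, and Cox et al. [6] the averaged time integral of the energy. Ghisi, Gobbino and Haraux [7] showed that time-dependent damping can give an oscillator any prescribed decay rate. In quantum mechanics, Kiukas et al. [8] bounded the mean time of absorption independently of the absorber, provided that it vanishes on the initial state.

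We obtain two sharp bounds that hold at each instant, for nonlinear forces, in every dimension, and for every constant damping matrix. For a system released from rest, they read

$$T\dot S_{gen}(t)\le c_*\,\omega E_0,\qquad c_*\approx 0.598, \tag{1}$$

$$E_0-TS_{gen}(t)\ge E_0\exp\left[-\tfrac14(3\omega t)^{4/3}(1+o(1))\right]. \tag{2}$$

The first shows that neither nonlinearity nor additional degrees of freedom can improve on the peak rate of one optimally damped oscillator. In the second they help a great deal, and the best decay is faster than any exponential. To our knowledge, both results are new.

Section II defines the systems, and Section III treats the simple pendulum. Section IV proves (1). Section V proves (2) and its optimality, and Section VI contains the final remarks.

## II. BASIC CONCEPTS

We consider $N$ degrees of freedom with a constant mass matrix. In mass-weighted coordinates $x\in\mathbb R^N$, the equations of motion are

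$$\dot x=v,\qquad \dot v=f-\Gamma v,\qquad f=-\nabla V(x). \tag{3}$$

The damping matrix $\Gamma$ is constant, symmetric and positive semidefinite. The potential is of class $C^2$ and satisfies

$$V\ge0,\qquad |\nabla V|^2\le2\omega^2V. \tag{4}$$

Condition (4) defines the characteristic frequency $\omega$. It holds whenever $V\ge0$ and the Hessian of $V$ is at most $\omega^2I$, because Taylor's formula then gives

$$0\le V(x-\omega^{-2}\nabla V)\le V-\frac{|\nabla V|^2}{2\omega^2}.$$

It therefore covers the pendulum at any amplitude, chains of coupled pendula, and multi-well potentials of bounded stiffness.

The system is in contact with a reservoir at constant temperature $T$, and thermal fluctuations are neglected. The mechanical energy $E=|v|^2/2+V$ is the available work, and the Gouy-Stodola theorem gives

$$T\dot S_{gen}=-\dot E=v\cdot\Gamma v=:P,\qquad TS_{gen}(t)=E_0-E(t). \tag{5}$$

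Since $|v|^2\le2E_0$, all motions exist for all positive times. We always assume $E_0>0$. In the derivations we choose the unit of time so that $\omega=1$, and we restore $\omega$ in the statements.

## III. THE SIMPLE PENDULUM

Take a pendulum of mass $m$ and length $l$ with drag $-bv$, and set $\gamma=b/m$ and $\omega^2=g/l$. In units with $ml^2=\omega=1$,

$$\ddot\theta+\gamma\dot\theta+\sin\theta=0,\qquad V=1-\cos\theta. \tag{6}$$

It is released from rest at $0<\theta_0<\pi$.

Equation (40) of Ref. [3] gives $T\dot S_{gen}=bl^2[\dot\theta^2+(\theta-\theta_0)\ddot\theta]$. The second term arises from taking $\dot\theta$ outside the work integral, and it makes the rate negative at the first turning point. The correct rate, from (5), is $T\dot S_{gen}=bl^2\dot\theta^2$.

Both $|\dot\theta|$ and $|\sin\theta|$ are at most $\sqrt{2E_0}$, so integrating (6) also gives $|\dot\theta|\le\sqrt{2E_0}/\gamma$. Hence

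$$T\dot S_{gen}\le2E_0\min(\gamma,1/\gamma). \tag{7}$$

The rate and the entropy generated up to a fixed time both vanish as $\gamma\to\infty$. Neither is an increasing function of the damping.

**Proposition 1.** *For every $\gamma\ge0$ and $t\ge0$, the pendulum satisfies*

$$E_0-TS_{gen}(t)\ge\frac{E_0\,e^{-2\omega t}}{1+k},\qquad k=\frac{\theta_0}{2\sin(\theta_0/2)}<\frac\pi2. \tag{8}$$

*Proof.* Put $\rho=2\sin(\theta/2)$, so that $V=\rho^2/2$. Since $|\theta|\le\theta_0$, we have $|\theta\dot\theta|\le k|\rho\dot\theta|\le kE$. The function $Q=E+\gamma\theta\dot\theta/2$ obeys

$$\dot Q+\gamma Q=\gamma\left(1-\cos\theta-\tfrac12\theta\sin\theta\right)\ge0.$$

Thus $(1+\gamma k/2)E\ge Q\ge E_0e^{-\gamma t}$, which proves (8) for $\gamma\le2$.

For $\gamma>2$, let $z=-\dot\theta/\rho$ and $c=\cos(\theta/2)$. While $\rho>0$ we have $\dot z=c(1+z^2)-\gamma z$. This is positive at $z=0$ and negative at $z=1$, so $0\le z\le1$. Then $\dot\rho=-cz\rho\ge-\rho$. Hence $\rho$ stays positive and $E\ge E_0e^{-2t}$. ∎

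The exponent in (8) is attained at $\gamma=2$, where the linearization at $\theta=0$ has the double eigenvalue $-1$.

The limiting prefactor $1/2$ at small amplitude is also optimal. For the harmonic oscillator with $\gamma=2\cos\varphi$, one has $Q=E_0e^{-\gamma t}$ exactly, and $\theta=\dot\theta$ at $t=(\pi-\varphi/2)/\sin\varphi$. At that time $E=E_0e^{-\gamma t}/(1+\gamma/2)$, so $Ee^{2t}/E_0\to1/2$ as $\varphi\to0$.

## IV. THE MAXIMUM RATE OF ENTROPY PRODUCTION

### A. The Harmonic Case

Release a harmonic oscillator with $\gamma=2\cos\varphi$ from rest at $x_0$. Its velocity is $-x_0e^{-t\cos\varphi}\sin(t\sin\varphi)/\sin\varphi$. The power peaks at $t=\varphi/\sin\varphi$, with the value $4\cos\varphi\,e^{-2\varphi\cot\varphi}E_0$. This value is stationary in $\varphi$ when

$$\tan\varphi+\sin\varphi\cos\varphi-2\varphi=0. \tag{9}$$

The left side vanishes at $0$, decreases on $(0,\pi/4)$, increases on $(\pi/4,\pi/2)$, and is positive at $\pi/3$. So (9) has a unique root in $(0,\pi/2)$, and it lies in $(\pi/4,\pi/3)$. With this root, $\varphi\approx0.987$, define

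$$a=2\cos\varphi\approx1.102,\qquad t_*=\frac{\varphi}{\sin\varphi}\approx1.183,\qquad c_*=2ae^{-at_*}\approx0.598. \tag{10}$$

Equation (9) is equivalent to $4at_*=4+a^2$. Moreover, $\kappa=a^{-2}$ lies in $(1/2,1)$.

### B. An Auxiliary Inequality

To compare all other systems with this oscillator, we need a weight for each possible damping rate. For $0\le\xi\le1$, define

$$D=1-\xi+\kappa\xi^2>0,\qquad \mathcal LW=D\,(\xi W)'+(2-\xi)W-2.$$

Differentiation shows that

$$\left(\frac{\xi^3W}{D}\right)'=\frac{\xi^2}{D^2}\,(\mathcal LW+2). \tag{11}$$

Hence the function

$$W_0(\xi)=\frac{2D(\xi)}{\xi^3}\int_0^\xi\frac{u^2\,du}{D(u)^2}$$

is smooth on $[0,1]$ and solves $\mathcal LW_0=0$.

To evaluate $W_0(1)$, put $G(z)=D(az)=1-az+z^2$. Then

$$\int_0^{1/a}\frac{dz}{G}=t_*,\qquad \frac{(4-a^2)z^2}{G^2}=\frac{d}{dz}\frac{(a^2-2)z-a}{G}+\frac2G. \tag{12}$$

These give $W_0(1)=2a(2t_*-a)/(4-a^2)$. By the relation $4at_*=4+a^2$, this equals $1$.

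Next consider

$$\ell_1=\mathcal L1=1-2\xi+\kappa\xi^2,\qquad \ell_2=\mathcal L\xi=-2+4\xi-3\xi^2+2\kappa\xi^3.$$

On $[0,1]$, $\ell_1$ is strictly decreasing because $\kappa<1$. The function $\ell_2$ is strictly increasing because $\ell_2'\ge1+3(1-\xi)^2$.

For $W=1$ and for $W=\xi$, the function $J=\xi^3(W-W_0)/D$ vanishes at both ends of $[0,1]$, and (11) gives $J'=\xi^2\mathcal LW/D^2$. Thus $J$ first rises and then falls when $W=1$, and does the opposite when $W=\xi$. Therefore

$$\xi\le W_0\le1. \tag{13}$$

**Lemma 1.** *For every $\delta\ge-1$ there is a smooth function $W$ on $[0,1]$ with $W(1)=1$ and*

$$K:=\delta\,\mathcal LW-\delta^2W(2\xi-W)\le0. \tag{14}$$

*Proof.* Each $W$ below is a convex combination of $W_0$, $1$ and $\xi$. Hence $W(1)=1$, and $\mathcal LW$ is the same combination of $0$, $\ell_1$ and $\ell_2$. By (13),

$$W(2\xi-W)=\xi^2-(W-\xi)^2\ge2\xi-1.$$

We also use

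$$\ell_2-(2\xi-1)=-(1-\xi)(1-\xi+2\xi^2)-2(1-\kappa)\xi^3\le0.$$

If $-1\le\delta\le0$, take $W=(1+\delta)W_0-\delta$. Then $K\le-\delta^2(\ell_1+2\xi-1)=-\delta^2\kappa\xi^2\le0$.

If $0\le\delta\le1$, take $W=(1-\delta)W_0+\delta\xi$. Then $K\le\delta^2[\ell_2-(2\xi-1)]\le0$.

If $\delta\ge1$, take $W=\xi$. Then $K=\delta(\ell_2-\delta\xi^2)\le\delta(\ell_2-\xi^2)\le0$. ∎

### C. The General Case

**Theorem 1.** *Every motion of (3)–(4), whatever its initial state, satisfies*

$$T\dot S_{gen}(t)\le c_*\,\omega\,E(t-t_*/\omega)\qquad\text{for } t\ge t_*/\omega. \tag{15}$$

*If it starts from rest, then $T\dot S_{gen}(t)\le c_*\omega E_0$ for all $t\ge0$. The constant $c_*$ cannot be lowered, even for the simple pendulum.*

*Proof.* We build a decreasing quantity that starts at $c_*E$ and ends at $P$. The constraint (4) enters through a time-dependent multiplier, as is usual in optimal control.

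Choose orthonormal coordinates in which $\Gamma$ is diagonal, and write its eigenvalues as $\gamma_i=a(1+\delta_i)$, with $\delta_i\ge-1$. Let $W_i$ and $K_i$ be given by Lemma 1 for $\delta=\delta_i$.

Let $\xi(s)$ solve $\dot\xi=aD(\xi)$ with $\xi(0)=0$. By (12), $\xi(t_*)=1$. On $[0,t_*]$, put

$$H=ae^{-a(t_*-s)},\qquad \Lambda=H(1-\xi),\qquad h_i=H\,[1+\delta_i\xi W_i(\xi)].$$

Along any motion, parametrized by $s$, consider

$$Q=2\Lambda V+\sum_ih_iv_i^2.$$

From (3),

$$\dot Q=2\dot\Lambda V+\sum_i\left[2(h_i-\Lambda)f_iv_i+(\dot h_i-2\gamma_ih_i)v_i^2\right].$$

The definitions give

$$\dot\Lambda=-\frac{H\xi^2}{a},\qquad h_i-\Lambda=H\xi(1+\delta_iW_i),\qquad \dot h_i-2\gamma_ih_i=aH\left[K_i-(1+\delta_iW_i)^2\right].$$

Completing the square, we obtain

$$\dot Q=-\frac{H\xi^2}{a}\left(2V-|f|^2\right)-\frac Ha\sum_i\left[\xi f_i-a(1+\delta_iW_i)v_i\right]^2+aH\sum_iK_iv_i^2. \tag{16}$$

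All three terms are nonpositive, by (4) and (14).

At $s=0$ we have $\Lambda=h_i=c_*/2$, so $Q=c_*E$. At $s=t_*$ we have $\Lambda=0$ and $h_i=\gamma_i$, so $Q=P$. After a shift of time, this proves (15).

For a motion from rest and $t<t_*$, place the release at $s=t_*-t$. Since $\Lambda$ decreases, $P(t)\le2\Lambda(t_*-t)E_0\le c_*E_0$. For $t\ge t_*$, use (15) and $E\le E_0$.

The harmonic oscillator with $\gamma=a$ gives equality at $t=t_*$. The pendulum with $\gamma=a$ approaches equality as $\theta_0\to0$, because $\theta/\theta_0$ and its derivative converge to the harmonic solution on $[0,t_*]$. ∎

## V. ENTROPY GENERATED IN A FINITE TIME

### A. A Lower Bound on the Remaining Work

We now ask how much of the available work must survive until time $t$. The method is a weighted energy estimate, in the tradition of the lower bounds of Agmon and Nirenberg [9].

**Theorem 2.** *Every motion of (3)–(4) that starts from rest satisfies*

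$$E_0-TS_{gen}(t)\ge\frac{E_0}{12+y}\exp\left(-\frac{y^2}{4}-3y\right),\qquad y=(3\omega t)^{2/3}. \tag{17}$$

*Proof.* For a smooth positive weight $\Lambda(t)$ with $\dot\Lambda>0$, set

$$Q=2\Lambda V+(2\Lambda+\ddot\Lambda)|v|^2-2\dot\Lambda P.$$

Equation (3) gives

$$\dot V=-f\cdot v,\qquad \frac{d}{dt}|v|^2=2f\cdot v-2P,\qquad \dot P=2f\cdot\Gamma v-2|\Gamma v|^2.$$

With $d=f-2\Gamma v$, it follows that

$$\dot Q=\dot\Lambda\,(2V-|f|^2)+\dot\Lambda|d|^2+2(\Lambda+\ddot\Lambda)\,d\cdot v+(2\dot\Lambda+\dddot\Lambda)|v|^2. \tag{18}$$

Thus $\dot Q\ge0$ whenever $\dot\Lambda(2\dot\Lambda+\dddot\Lambda)\ge(\Lambda+\ddot\Lambda)^2$. For $\Lambda=\exp\int_0^t\beta$, this condition becomes

$$\beta^2\dot\beta+\beta\ddot\beta-(1+\dot\beta)^2\ge0. \tag{19}$$

Let $\beta\ge3$ be the root of $\beta^3-9\beta=3t$. Then $\dot\beta=1/(\beta^2-3)\le1/6$. The left side of (19) equals $\dot\beta(1-3\dot\beta-6\dot\beta^2)$, which is positive. Since $v(0)=0$ and $P\ge0$,

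$$2E_0=Q(0)\le Q(t)\le2\Lambda\,(2+\beta^2+\dot\beta)\,E(t).$$

Finally, $\beta\ge(3t)^{1/3}$ implies $\beta^2=9+3t/\beta\le9+y$. Therefore $2+\beta^2+\dot\beta\le12+y$, and

$$\ln\Lambda=\frac{(\beta^2-3)^2}{4}-9\le\frac{y^2}{4}+3y.$$

This proves (17). ∎

### B. From a Velocity History to a Potential

Theorem 2 leaves room for decay much faster than that of the pendulum. To show that such decay occurs, we prescribe the velocity first and find the potential afterwards.

It is convenient to begin with a continuum of damping rates. Let $I\subset(0,\infty)$ be a compact interval, and let $\Gamma$ be multiplication by the variable $\gamma$ on the real space $L^2(I)$. The inner product and norm are still written as $\cdot$ and $|\,|$.

**Lemma 2.** *Let $v(t)\in L^2(I)$ be smooth on a neighborhood of $[0,\tau]$. Put $f=\dot v+\Gamma v$ and $U(t)=E_0-\int_0^tf\cdot v$. Suppose that, on $[0,\tau]$,*

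*(i) $v(0)=0$, $\dot v(0)\ne0$, $v(t)\neq0$ for $t>0$, and $U>0$;*

*(ii) $|f|^2\le2A^2U$;*

*(iii) $\int_s^t|v|\le B\left|\int_s^tv\right|$ for all $s<t$.*

*Then, for every $L>AB$, there is a finite system (3) with a smooth potential satisfying (4) for $\omega=L$, and a motion from rest with initial energy $E_0$, whose energy at time $\tau$ is as close as desired to $U(\tau)+|v(\tau)|^2/2$.*

*Proof.* By (i), $|v(t)|\ge ct$ for some $c>0$. A perturbation of $v$ that vanishes at $t=0$ and is small in $C^1$ is therefore small relative to $|v(t)|$ at every $t$. Such a perturbation, together with a norm-small change of $\Gamma$, preserves (i)–(iii). It changes $A$, $B$ and the final energy arbitrarily little. We make two perturbations of this kind and keep the notation.

First, project $v$ onto the step functions of a fine partition of $I$, and replace $\gamma$ by its midpoint value on each cell. The problem is now posed in some $\mathbb R^N$.

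Second, put $\rho_0=\sqrt{2E_0}$ and $u_0=\dot v(0)/\rho_0$. Let $\hat v$ be the velocity of the motion from rest at $x=0$ in the potential $(\rho_0-u_0\cdot x)^2/2$, with damping $\Gamma$. Since $\hat v-v=O(t^2)$, a smooth cutoff on $[0,t_0]$ replaces $v$ by $\hat v$ near $t=0$ at a cost $O(t_0)$ in $C^1$.

Now put $X(t)=\int_0^tv$, $\rho=\sqrt{2U}$ and $u=f/\rho$. Then $|u|\le A$ and $\dot\rho=-u\cdot v$. By (iii), $X$ is injective, $B\ge1$, and

$$|\rho(t)-\rho(s)|\le AB\,|X(t)-X(s)|. \tag{20}$$

Near each point of this arc there is a smooth function whose value at $X(t)$ is $\rho(t)$ and whose gradient there is $-u(t)$. Near $X(0)$, take $\rho_0-u_0\cdot x$. Elsewhere $v\ne0$, so there is a smooth local function $\sigma(x)$ with $\sigma(X(t))=t$, and we take

$$\rho(\sigma)-u(\sigma)\cdot(x-X(\sigma)).$$

A partition of unity joins these into one function $F_1$ with the same values and gradients on the arc.

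Fix $L'\in(AB,L)$. The function $F_1$ is $L'$-Lipschitz on some bounded neighborhood $O$ of the arc. Otherwise, offending pairs of points would converge either to two points of the arc, contradicting (20), or to a single point, contradicting $|u|\le A$.

McShane's formula [10],

$$F_2(x)=\sup_{z\in O}\left[F_1(z)-L'|x-z|\right],$$

extends $F_1$ to an $L'$-Lipschitz function on $\mathbb R^N$. Let $F_3$ be a mollification of $F_2$, and let $\zeta\in C_c^\infty(O)$ take values in $[0,1]$ and equal $1$ near the arc. The function $F=\zeta F_1+(1-\zeta)F_3$ is smooth, and

$$|\nabla F|\le L'+|F_1-F_3|\,|\nabla\zeta|\le L$$

if the mollification is fine enough.

The potential $V=F^2/2$ satisfies (4) with $\omega=L$. Its minimum is zero, since $F$ is positive on the arc and tends to $-\infty$ at infinity. On the arc, $V=U$ and $-\nabla V=\rho u=f$. Hence $X$ is the required motion. ∎

### C. The Fastest Motion

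The construction passes the kinetic energy gradually to more and more strongly damped modes. A transfer through successive modes also underlies Meshkov's solutions of $\Delta u=qu$, with bounded complex $q$, that decay like $\exp(-c|x|^{4/3})$ [11].

Let $\mathcal E(\omega t)$ be the infimum of $E(t)/E_0$ over all $N$, all systems (3)–(4), and all releases from rest.

**Theorem 3.** *The exponent and the leading constant in (17) are optimal:*

$$\ln\mathcal E(\omega t)=-\tfrac14(3\omega t)^{4/3}\,(1+o(1))\qquad\text{as }\omega t\to\infty. \tag{21}$$

*Proof.* Theorem 2 gives the lower bound on $\mathcal E$. For the upper bound, fix $0<\varepsilon\le1/2$. By cutting off a Gaussian, choose a real even $\psi\in C_c^\infty(\mathbb R)$ whose $L^2$ norms satisfy

$$\|\psi\|=1,\qquad \|\psi'\|+\|z\psi\|\le\sqrt2\,(1+\varepsilon).$$

The parameter $\eta>0$ below is small, depending on $\varepsilon$ and $\psi$ but not on $\tau$.

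Define a packet of center $\mu(t)$ and width $w(t)$ by

$$\dot\mu=w^2,\quad \mu(0)=1,\quad w=(8\mu^2+\eta^{-2})^{-1/2},\qquad e(t)(\gamma)=w^{-1/2}\psi\!\left(\frac{\gamma-\mu}{w}\right). \tag{22}$$

Since $w\le\eta$ and $\mu\ge1$, the packet is supported in a compact interval $I\subset(0,\infty)$ for $0\le t\le\tau$. We have $|e|=1$ and $e\cdot\Gamma e=\mu$, so the vector $n=\dot e+(\Gamma-\mu)e$ is orthogonal to $e$.

Also $|\dot w|/w=8\mu w^4\le3w^3$. Hence, for small $\eta$,

$$|\dot e|+|(\Gamma-\mu)e|\le w\left(\|\psi'\|+\|z\psi\|\right)+3w^3\|z\psi'+\psi/2\|\le\sqrt2\,(1+2\varepsilon)\,w. \tag{23}$$

Choose a smooth $\chi$ with $\chi(0)=0$, $\chi'(0)>0$, $0\le\chi'\le1/5$, and $\chi=1$ for $t\ge10$. Set

$$\alpha=\chi\arctan(\sqrt2\,\mu),\qquad \dot R=-\mu R\sin^2\alpha,\quad R(0)=1,\qquad v=R\sin\alpha\;e,\qquad E_0=\tfrac12.$$

The energy $U+|v|^2/2$ has derivative $-v\cdot\Gamma v=R\dot R$, so it equals $R^2/2$. Thus $U=\frac12R^2\cos^2\alpha$, and condition (i) holds.

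We next check (ii). Direct differentiation gives

$$f=R\cos\alpha\,(\dot\alpha+\mu\sin\alpha\cos\alpha)\,e+R\sin\alpha\;n,$$

and therefore

$$\frac{|f|^2}{2U}=(\dot\alpha+\mu\sin\alpha\cos\alpha)^2+|n|^2\tan^2\alpha. \tag{24}$$

By (23) and $\tan^2\alpha\le2\mu^2$, the last term is at most $4(1+2\varepsilon)^2\mu^2w^2\le(1+2\varepsilon)^2/2$.

For $t\ge10$, we have $0\le\dot\alpha\le\eta^2$ and $\mu\sin\alpha\cos\alpha\le1/\sqrt2$. For $t\le10$, we have $\mu\le1+10\eta^2$. There the last term of (24) is $O(\eta^2)$, and the first is at most $(\pi/10+1/2+6\eta^2)^2$. In both ranges, (ii) holds with $A=1+2\varepsilon$ for small $\eta$.

To check (iii), put $r=|v|=R\sin\alpha$. For $t\ge10$ we have $\sin^2\alpha\ge2/3$ and $\dot R\le-2R/3$, so

$$\int_t^\infty r\le\tfrac32R(t)\le2r(t).$$

Integrating this inequality from $s_1=\max(s,10)$ to infinity gives $\int_{s_1}^\infty(t'-s_1)\,r(t')\,dt'\le2\int_{s_1}^\infty r$. Hence the mean of $t'-s$ over $[s,\infty)$, with weight $r(t')$, is at most $12$. Restricting the weight to $[s,t]$ can only lower this mean.

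By (23), $|\dot e|\le3\eta$, so $e(s)\cdot e(t')\ge1-3\eta(t'-s)$. Consequently,

$$\left|\int_s^tv\right|\ge e(s)\cdot\int_s^tv\ge(1-36\eta)\int_s^t|v|.$$

Thus (iii) holds with $B=1+\varepsilon$ for small $\eta$.

Lemma 2, with $L=(1+2\varepsilon)^2$, now gives $\mathcal E(L\tau)\le R(\tau)^2$ for every $\tau$. Integrating (22) yields $\frac83(\mu^3-1)+\eta^{-2}(\mu-1)=t$. Hence $2\mu\sim(3t)^{1/3}$ and $\sin\alpha\to1$ as $t\to\infty$, so

$$-\ln R(\tau)^2=2\int_0^\tau\mu\sin^2\alpha\,dt\sim\tfrac14(3\tau)^{4/3}.$$

Therefore $\liminf_{t\to\infty}[-\ln\mathcal E(t)]/(3t)^{4/3}\ge1/(4L^{4/3})$. Letting $\varepsilon\to0$ proves (21). ∎

## VI. FINAL REMARKS

For a system released from rest, the damping decides how closely the limits on entropy generation are approached, while the limits themselves depend only on $\omega$, $E_0$ and $T$. The rate never exceeds $c_*\omega E_0/T$. A harmonic oscillator reaches this value at about 55% of critical damping.

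The total entropy behaves differently. To dissipate all but a small fraction $\epsilon$ of its energy, an optimally damped pendulum needs a time asymptotic to $\ln(1/\epsilon)/(2\omega)$. By Theorems 2 and 3, the infimum of this time over all systems (3)–(4) is asymptotic to $[4\ln(1/\epsilon)]^{3/4}/(3\omega)$.

The systems that approach the latter time depend on $\epsilon$ and have many degrees of freedom. Their potentials satisfy (4), but we have not controlled their Hessians. Optimality of (21) in the smaller class of potentials with Hessian at most $\omega^2I$ is therefore not claimed.

The constancy of the damping is essential. A sudden brake makes the rate arbitrarily large, and pulsating damping removes any lower bound on the remaining energy [7]. Nonlinear drag and thermal fluctuations are not covered here.
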